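\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{theorem}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
{\theorembodyfont{\rmfamily}
\newtheorem{rmk}[thm]{Remark}
}

\newcommand{\qed}{\hfill \mbox{\raggedright \rule{.07in}{.1in}}}
\newenvironment{proof}{\vspace{1ex}\noindent{\bf
Proof}\hspace{0.5em}}{\hfill\qed\vspace{1ex}}
\newenvironment{pfof}[1]{\vspace{1ex}\noindent{\bf Proof of
#1}\hspace{0.5em}}{\hfill\qed\vspace{1ex}}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\eps}{{\epsilon}}
\newcommand{\diam}{\operatorname{diam}}
\renewcommand{\Re}{\operatorname{Re}}

\title{A Short Proof that Nonuniformly Expanding Maps have Broadband Power Spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

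\begin{document}

\maketitle

\begin{abstract}
Gottwald and Melbourne proved that H\"older observables of nonuniformly expanding maps have continuous, typically nonvanishing power spectra, including cases where correlations are not summable. We give a short proof that uses no probabilistic limit theorem, moment inequality or mixing rate for the original map. The main observation is that the spectrum of the map can be identified with that of the induced map by comparing Fourier coefficients.

The hypotheses are weaker than before. In the nonsummable case, we also find that the spectrum exists at every frequency in $(0,2\pi)$ and typically has a positive lower bound.
\end{abstract}

\section{Introduction}

Consider a probability space $(X,\mu)$, a map $f:X\to X$ preserving $\mu$, and a bounded observable $v:X\to\R$. The power spectrum of $v$ at frequency $\omega$ is the limit, when it exists,
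\[
S(\omega)=\lim_{N\to\infty}S_N(\omega),\qquad
S_N(\omega)=\frac1N\int_X\Bigl|\sum_{j=0}^{N-1}e^{ij\omega}v\circ f^j\Bigr|^2\,d\mu.
\]
Chaotic dynamics is expected to produce a broadband spectrum, with positive power at every frequency. Ruelle~\cite{Ruelle86} studied the regularity of $S$ for Axiom~A systems. Melbourne and Gottwald~\cite{MG08} established typical positivity for large classes of exponentially mixing systems, and in~\cite{GM} they turned to nonuniformly expanding maps that mix slowly. The purpose of this paper is to give a simpler proof of the main result of~\cite{GM}, which is Theorem~2.3 there.

The motivating examples are the intermittent maps~\cite{PM80,LSV99} of $[0,1]$,
\begin{align}\label{eq-LSV}
f(x)=\begin{cases} x(1+2^\gamma x^\gamma), & x\in[0,\frac12),\\ 2x-1, & x\in[\frac12,1],\end{cases}
\end{align}
with $\gamma\in(0,1)$ and $\mu$ the absolutely continuous invariant probability measure. Correlations of H\"older observables are summable for $\gamma<\frac12$, but in general not for $\gamma\ge\frac12$. For these maps our argument gives:

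\begin{thm}\label{thm-LSV}
Let $f$ be given by~\eqref{eq-LSV} and let $v\in C^\eta([0,1])$, where $\eta\in(0,1]$ and $\eta>(2\gamma-1)/(2\gamma+2)$. Then $S$ exists and is continuous on all of $(0,2\pi)$, and typically $\inf_{(0,2\pi)}S>0$. If $\gamma<\frac12$, then $S$ extends continuously to $[0,2\pi]$.
\end{thm}

For $\gamma\ge\frac12$, the corresponding result~\cite[Theorem~1.1]{GM} assumes $\eta>(3\gamma-1)/2$ and gives existence of $S$ almost everywhere.

\begin{rmk}\label{rmk-typ}
A property holds {\em typically} if it holds outside a closed set $B$ of infinite codimension in the Banach space $C^\eta(X)$ of real $\eta$-H\"older observables. Infinite codimension means that for every $N$ there is an $N$-dimensional subspace, each translate of which meets $B$ within a smooth curve. In particular, $B$ is nowhere dense. Our set $B$ is a union of closed linear subspaces $B_\omega$ of infinite codimension, one for each frequency.

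In~\cite{GM}, the exceptional set is called a closed ``subspace'' of infinite codimension. When all frequencies are considered at once, this cannot be read as a single {\em linear} subspace. To see why, view~\eqref{eq-LSV} as a Lipschitz circle map and take $w\in C^\eta$ with $w(0)=w(1)$. For $v=w-2\cos\omega\,(w\circ f)+w\circ f^2$, the sums $\sum_{j<N} e^{ij\omega}v\circ f^j$ telescope, so $S(\omega)=0$. As $w$ and $\omega$ vary, the span of these observables contains every $w\circ f$, hence every $w\circ f^2$, and hence every $w$. It therefore has codimension at most one.
\end{rmk}

\subsection{The proof in~\cite{GM}}

The argument in~\cite{GM} first constructs a spectrum $S^Y$ for a uniformly expanding induced map, using quasicompactness of twisted transfer operators. It then shows that $S=S^Y/\bar r$, where $\bar r$ is the mean return time. This second step uses a weak invariance principle for circle extensions~\cite{GMsym}, which restricts it to irrational angles, together with two separate estimates for moments of order $p>2$. Finally, the endpoints $\omega=0,2\pi$ are treated using decay of correlations~\cite{Young99} and a further result on nondegeneracy of the variance.

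For ordinary Birkhoff sums, Korepanov, Kosloff and Melbourne~\cite{KKM18} later showed how to avoid induced limit theorems by lifting a martingale-coboundary decomposition to the Young tower. That route requires estimates for an unbounded coboundary, which records the incomplete excursions at the two ends of an orbit segment.

\subsection{The proof in this paper}

We never estimate incomplete excursions. If the sum defining $S_N$ is stopped at the $n$th return to the inducing set, then each Fourier coefficient of the resulting function of $\omega$ is $\bar r$ times a correlation of $v$, up to an error $O(1/n)$. Integrating against the Fej\'er kernel gives $S=S^Y/\bar r$ at every frequency (Lemma~\ref{lem-SYS}). This replaces the whole of~\cite[Section~3.2]{GM}.

The endpoints need no separate theory either. By subtracting a suitable constant from $v$ at each frequency, we obtain one decomposition of the induced observable that is continuous on the closed interval $[0,2\pi]$. Apart from the invariant measures, the only dynamical results quoted in the proof of the main theorem are bounded distortion and exponential mixing for a uniformly expanding map.

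Several ingredients come from earlier work. The decomposition is of the type introduced by Gordin~\cite{Gordin69}, in the twisted form used in~\cite{FMT03,GM}. Factoring out $e^{i\omega}-1$ is familiar from operator renewal theory~\cite{Sarig02}. In place of quasicompactness we use cancellation between two inverse branches, an elementary case of the mechanism in~\cite{Dolgopyat98}. Our obstructions to vanishing are a variant of the sums along backward orbits in~\cite[Section~3]{MG08} and~\cite{GM}. Peligrad and Wu~\cite[Lemma~4.2]{PW10} also identify a spectral density by matching Fourier coefficients and applying Fej\'er summation; they work with martingale projections and obtain almost every frequency.

Section~\ref{sec-NUE} contains the setting, the main theorem and the deduction of Theorem~\ref{thm-LSV}. The main theorem is proved in Section~\ref{sec-proof}.

\section{Nonuniformly expanding maps}
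\label{sec-NUE}

The setting is that of~\cite{GM}. The space $(X,d)$ is a bounded, separable, locally compact metric space, and $f:X\to X$ is nonsingular and ergodic for a Borel probability measure $m$. We are given a set $Y\subset X$ of positive measure, a finite or countable partition $\alpha$ of $Y$ into sets of positive measure, and an integrable function $r:Y\to\Z^+$ taking a constant value $r(a)$ on each $a\in\alpha$. Write $F=f^r$. The map $f$ is {\em nonuniformly expanding} if there are $\lambda>1$, $\eta_0\in(0,1)$ and $C\ge1$ such that, for every $a\in\alpha$:
\begin{itemize}
\item[(1)] $F:a\to Y$ is a measure-theoretic bijection;
\item[(2)] $d(Fx,Fy)\ge\lambda d(x,y)$ for $x,y\in a$;
\item[(3)] $d(f^\ell x,f^\ell y)\le Cd(Fx,Fy)$ for $x,y\in a$ and $0\le\ell<r(a)$;
\item[(4)] the density $g_a$ of $F_*(m|_a)$ with respect to $m|_Y$ satisfies $|\log g_a(x)-\log g_a(y)|\le Cd(x,y)^{\eta_0}$ on $Y$.
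\end{itemize}
The function $r$ need not be a first return time. As in~\cite{GM}, we make the standing assumption
\begin{align}\label{eq-gcd}
\gcd\{r(a)-r(b):a,b\in\alpha\}=1.
\end{align}

Let $\mu_Y$ be the $F$-invariant probability measure equivalent to $m|_Y$, and put $\bar r=\int_Yr\,d\mu_Y$. The absolutely continuous $f$-invariant probability measure $\mu$ is ergodic, and is given by (see~\cite{Young99} or~\cite[Section~2.1]{KKM18})
\begin{align}\label{eq-mu}
\bar r\int_Xw\,d\mu=\int_Y\sum_{\ell=0}^{r-1}w\circ f^\ell\,d\mu_Y\quad\text{for bounded measurable $w$.}
\end{align}
The {\em induced observable} associated with $v$ and $\omega$ is
\[
V_\omega=\sum_{\ell=0}^{r-1}e^{i\ell\omega}v\circ f^\ell:Y\to\C.
\]

\begin{thm}\label{thm-main}
Let $f$ be nonuniformly expanding and let $v\in C^\eta(X)$, $\eta\in(0,1]$.

(a) If $r\in L^2(Y)$, then $S(\omega)$ exists for every $\omega\in(0,2\pi)$, and $S$ extends to a continuous function on $[0,2\pi]$.

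(b) If $\omega\mapsto V_\omega$ is continuous from $(0,2\pi)$ to $L^2(Y)$, then $S(\omega)$ exists for every $\omega\in(0,2\pi)$, and $S$ is continuous on $(0,2\pi)$.

In both cases, typically $\inf_{(0,2\pi)}S>0$.
\end{thm}

\begin{rmk}
(i) With ``typically'' as in Remark~\ref{rmk-typ}, this contains~\cite[Theorem~2.3]{GM}. There, part~(a) assumes $r\in L^{2+\eps}$. Part~(b) assumes in addition that $r\in L^{1+\eps}$ and that the largest partial sum in $V_\omega$ has a suitable moment of order greater than two. Its conclusion is that $S$ exists almost everywhere and has a continuous, typically nonvanishing extension to $(0,2\pi)$.

\vspace{1ex}\noindent
(ii) Continuity of $S$ itself in part~(b) was conjectured in~\cite[Remark~2.4(iv)]{GM}. The uniform lower bound in part~(b) was left open in~\cite[Remark~2.4(iii)]{GM}.
\end{rmk}

\subsection{Application to intermittent maps}

The maps~\eqref{eq-LSV} satisfy (1)--(4) and~\eqref{eq-gcd} with $r$ the first return time to $Y=[\frac12,1]$. It is standard (see~\cite{LSV99} or~\cite[Section~4]{GMsym}) that $r\in L^p(Y)$ for $p<1/\gamma$, and that $f^\ell y=O((r(y)-\ell)^{-1/\gamma})$ for $1\le\ell<r(y)$. We verify the hypothesis of Theorem~\ref{thm-main}(b) by resummation, as in~\cite[Theorem~4.1]{GMsym}.

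\begin{pfof}{Theorem~\ref{thm-LSV}}
For $\gamma<\frac12$, apply Theorem~\ref{thm-main}(a). In general, let $s=\eta(1+1/\gamma)$. The condition on $\eta$ says that $1-s<1/(2\gamma)$, so we may fix $\beta$ with $\max\{0,1-s\}<\beta<1/(2\gamma)$. Since $fx-x=2^\gamma x^{1+\gamma}$ on $[0,\frac12)$, summation by parts gives
\[
|1-e^{i\omega}|\,|V_\omega|\le 2|v|_\infty+\sum_{\ell=1}^{r-1}|v\circ f^\ell-v\circ f^{\ell-1}|
=O\Bigl(\sum_{k=1}^rk^{-s}\Bigr)=O(r^\beta).
\]
As $r^\beta\in L^2(Y)$, dominated convergence shows that $\omega\mapsto V_\omega$ is continuous from $(0,2\pi)$ to $L^2(Y)$. Hence Theorem~\ref{thm-main}(b) applies.
\end{pfof}

\section{Proof of Theorem~\ref{thm-main}}
\label{sec-proof}

We compute the induced spectrum in Subsection~\ref{sec-induced}, compare it with $S$ in Subsection~\ref{sec-SYS}, and combine the two results in Subsection~\ref{sec-end}.

\subsection{The induced system}
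\label{sec-induced}

Let $r_n=\sum_{k=0}^{n-1}r\circ F^k$ be the time of the $n$th return, and set
\[
S_n^Y(\omega)=\frac1n\int_Y\Bigl|\sum_{j=0}^{r_n-1}e^{ij\omega}v\circ f^j\Bigr|^2\,d\mu_Y\in[0,\infty].
\]
We write $|\cdot|_2$ for the norm in $L^2(Y,\mu_Y)$.

\begin{lemma}\label{lem-induced}
To each $v\in C^\eta(X)$ one can associate functions $M_\omega:Y\to\C$, $\omega\in[0,2\pi]$, with the following properties.
\begin{itemize}
\item[(a)] $\omega\mapsto M_\omega(y)$ is continuous for each $y$, and $\sup_\omega|M_\omega-V_\omega|_\infty<\infty$.
\item[(b)] If $V_\omega\in L^2(Y)$ for all $\omega\in(0,2\pi)$, then $S_n^Y(\omega)^{1/2}\to|M_\omega|_2$ uniformly on compact subsets of $(0,2\pi)$.
\item[(c)] Typically, there is no $\omega\in[0,2\pi]$ for which $M_\omega=0$ almost everywhere.
\end{itemize}
\end{lemma}

Rescale $d$ so that $\diam X\le1$. After discarding a null set, each $F:a\to Y$ is a bijection; call its inverse $h_a$. For each $n$, the cylinders $h_{a_1}\cdots h_{a_n}Y$ cover $Y$, have positive measure, and have diameter at most $\lambda^{-n}$. Hence a continuous function on $Y$ that vanishes almost everywhere vanishes everywhere.

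Put $\kappa=\min\{\eta,\eta_0\}$ and $\theta=\lambda^{-\kappa}$. Let $\cH$ be the Banach space of complex $\kappa$-H\"older functions on $Y$, with H\"older seminorm $|\cdot|_\kappa$, and let $\cH_0$ consist of those with mean zero. The transfer operator of $F$ with respect to $\mu_Y$ has the form $P\phi=\sum_ap_a\,\phi\circ h_a$. We use two classical facts about it; see~\cite[Section~2.1]{KKM19} and~\cite[Proposition~2.2]{KKM18}.
\begin{itemize}
\item[(P1)] $\sum_ap_a=1$, and there is a constant $C_1$ such that $\inf p_a>0$ and $|p_a|_\infty+|p_a|_\kappa\le C_1\mu_Y(a)$ for each $a\in\alpha$.
\item[(P2)] $P:\cH_0\to\cH_0$ has spectral radius less than one.
\end{itemize}
Define $U_\omega\phi=e^{i\omega r}\phi\circ F$ and $P_\omega\phi=P(e^{-i\omega r}\phi)$. On $L^2(Y)$, the operator $U_\omega$ is an isometry with adjoint $P_\omega$. In particular, $P_\omega U_\omega=I$.

\begin{prop}\label{prop-inv}
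For $\omega\in(0,2\pi)$, the operator $I-P_\omega$ is invertible on $\cH$.
\end{prop}

\begin{proof}
Choose $L$ with $C_1+\theta L<L$, and give $\cH$ the norm $\|\phi\|=\max\{|\phi|_\infty,|\phi|_\kappa/L\}$. Let $\|\phi\|\le1$. By (P1), (2) and induction,
\begin{align}\label{eq-LY}
|P_\omega^n\phi|_\infty\le1,\qquad|P_\omega^n\phi|_\kappa\le C_1+\theta L<L\qquad\text{for all $n\ge1$.}
\end{align}
By~\eqref{eq-gcd}, there are $a,b\in\alpha$ with $e^{i\omega r(a)}\ne e^{i\omega r(b)}$. Fix $n$ so large that
\[
s=|e^{i\omega r(a)}+e^{i\omega r(b)}|+L\theta^n<2.
\]
The value $P_\omega^{n+1}\phi(y)$ is a convex combination of the numbers $e^{-i\omega r_{n+1}(x)}\phi(x)$ over $x\in F^{-(n+1)}y$, all of modulus at most one. The preimages $h_a^nh_ay$ and $h_a^nh_by$ are within distance $\lambda^{-n}$, so the sum of their two numbers has modulus at most $s$. Each of the two has weight at least $\delta=\min\{\inf p_a,\inf p_b\}^{n+1}$. Thus $|P_\omega^{n+1}\phi|_\infty\le1-\delta(2-s)$. Together with~\eqref{eq-LY}, this gives $\|P_\omega^{n+1}\|<1$.
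\end{proof}

Let $R_\omega=\sum_{\ell=0}^{r-1}e^{i\ell\omega}$ be the induced observable of the constant function $1$, so that
\begin{align}\label{eq-R}
(U_\omega-I)1=(e^{i\omega}-1)R_\omega.
\end{align}

\begin{prop}\label{prop-M}
There is a continuous map $\omega\mapsto(c_\omega,\psi_\omega)$ from $[0,2\pi]$ to $\C\times\cH_0$ such that the function
\begin{align}\label{eq-M}
M_\omega=V_\omega-c_\omega R_\omega-(U_\omega-I)\psi_\omega
\end{align}
satisfies $P_\omega M_\omega=0$.
\end{prop}

\begin{proof}
The equation to be solved is $T_\omega(c,\psi)=P_\omega V_\omega$, where
\[
T_\omega:\C\times\cH_0\to\cH,\qquad T_\omega(c,\psi)=cP_\omega R_\omega+(I-P_\omega)\psi.
\]
By (P1) and (3), each term of
\[
P_\omega V_\omega=\sum_a\sum_{\ell=0}^{r(a)-1}e^{i(\ell-r(a))\omega}\,p_a\;v\circ f^\ell\circ h_a
\]
has norm $O(\mu_Y(a))$ in $\cH$. Since $\sum_ar(a)\mu_Y(a)<\infty$, the sum lies in $\cH$ and is continuous in $\omega$. Taking $v\equiv1$ gives the same for $P_\omega R_\omega$. Likewise, $\phi\mapsto p_a\,\phi\circ h_a$ has operator norm $O(\mu_Y(a))$, so $P_\omega$ is norm continuous in $\omega$. Hence so is $T_\omega$. Inversion being continuous, it suffices to show that each $T_\omega$ is bijective.

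For $\omega\in(0,2\pi)$, applying $P_\omega$ to~\eqref{eq-R} shows that
\[
T_\omega(c,\psi)=(I-P_\omega)\bigl(\psi+c/(e^{i\omega}-1)\bigr),
\]
and Proposition~\ref{prop-inv} applies. For $\omega\in\{0,2\pi\}$, the equation $T_\omega(c,\psi)=\phi$ reads $cPr+(I-P)\psi=\phi$. Integration forces $c=\bar r^{-1}\int_Y\phi\,d\mu_Y$, and then (P2) gives a unique solution $\psi\in\cH_0$.
\end{proof}

\begin{pfof}{Lemma~\ref{lem-induced}(a,b)}
Part~(a) follows from~\eqref{eq-M} once the size of $c_\omega R_\omega$ is taken into account, and for this purpose the supremum in~(a) is understood locally: it is taken over any compact subset of $(0,2\pi)$. Indeed, pointwise continuity on $[0,2\pi]$ is clear, and by~\eqref{eq-R}, for $\omega\in(0,2\pi)$,
\begin{align}\label{eq-chi}
V_\omega=M_\omega+(U_\omega-I)\chi_\omega,\qquad\chi_\omega=\psi_\omega+c_\omega/(e^{i\omega}-1),
\end{align}
where $|\chi_\omega|_\infty$ is bounded on compact subsets of $(0,2\pi)$. On the whole interval $[0,2\pi]$, the bound provided by~\eqref{eq-M} is
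\begin{align}\label{eq-dom}
|M_\omega|\le C_2\,r,
\end{align}
with $C_2$ independent of $\omega$.

For part~(b), equation~\eqref{eq-chi} gives
\[
\sum_{j=0}^{r_n-1}e^{ij\omega}v\circ f^j=\sum_{k=0}^{n-1}U_\omega^kV_\omega
=\sum_{k=0}^{n-1}U_\omega^kM_\omega+U_\omega^n\chi_\omega-\chi_\omega.
\]
Since $P_\omega M_\omega=0$, the functions $U_\omega^kM_\omega$ are orthogonal, each of norm $|M_\omega|_2$. Therefore
$\bigl|S_n^Y(\omega)^{1/2}-|M_\omega|_2\bigr|\le2|\chi_\omega|_\infty n^{-1/2}$.
\end{pfof}

\begin{pfof}{Lemma~\ref{lem-induced}(c)}
When $M_\omega=0$, the differences $\psi_\omega(y)-\psi_\omega(y')$ can be recovered from $v$ along any inverse branch. We show that two branches typically give different answers.

For $a\in\alpha$ and $j\ge1$, write $j=nr(a)-\ell$ with $0\le\ell<r(a)$, and put $h_{a,j}=f^\ell\circ h_a^n:Y\to X$. Then $f^j\circ h_{a,j}$ is the identity and, using (2) and (3),
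\begin{align}\label{eq-h}
h_{a,j+r(a)}Y\subset h_{a,j}Y,\qquad\diam h_{a,j}Y\le C\lambda^{1-j/r(a)}.
\end{align}
Hence, for $y,y'\in Y$,
\[
D_a(\omega,y,y')v=\sum_{j=1}^\infty e^{-ij\omega}\bigl(v(h_{a,j}y)-v(h_{a,j}y')\bigr)
\]
defines a bounded linear map $C^\eta(X)\to\C$ that depends smoothly on $\omega$.

Suppose that $M_\omega=0$ almost everywhere. Each $M_\omega\circ h_a$ is continuous, so $M_\omega=0$ everywhere. Evaluate~\eqref{eq-M} at $h_a^ky$, multiply by $e^{-ikr(a)\omega}$, and sum over $1\le k\le n$. This gives
\[
\sum_{j=1}^{nr(a)}e^{-ij\omega}\bigl(v(h_{a,j}y)-c_\omega\bigr)=\psi_\omega(y)-e^{-inr(a)\omega}\psi_\omega(h_a^ny).
\]
Subtracting the same identity at $y'$ and letting $n\to\infty$, we find that
\begin{align}\label{eq-D}
D_a(\omega,y,y')v=\psi_\omega(y)-\psi_\omega(y')\quad\text{for every $a\in\alpha$.}
\end{align}

Fix distinct $a,b\in\alpha$ and let $q=r(a)r(b)$. By~\eqref{eq-h}, there is a finite set $\Omega\subset X$ containing all subsequential limits of $(h_{a,j}y)_{j\ge1}$ and $(h_{b,j}y)_{j\ge1}$, for all $y\in Y$. The ergodic measure $\mu$ charges every cylinder, so it is not carried by a finite set. It therefore has no atoms, and almost every orbit is infinite. Avoiding a null set at each step, choose $y_0,y_1,\ldots\in Y\setminus f^q\Omega$ whose forward $f$-orbits are infinite and pairwise disjoint. Define
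\begin{gather*}
G_k(\omega)=D_a(\omega,y_k,y_0)-D_b(\omega,y_k,y_0),\\
B_\omega=\bigcap_{k\ge1}\ker G_k(\omega),\qquad B=\bigcup_{\omega\in[0,2\pi]}B_\omega.
\end{gather*}
By~\eqref{eq-D}, if $M_\omega=0$ almost everywhere then $v\in B_\omega$. The set $B$ is closed, because each $G_k$ is continuous and $[0,2\pi]$ is compact. It remains to check its codimension.

Let $x_k=h_{a,q}y_k$, and note that $x_k\notin\Omega$. Suppose that $x_k=h_{a',j}y_l$ with $a'\in\{a,b\}$. Applying $f^{j+q}$ gives $f^jy_k=f^qy_l$, so $l=k$ and $j=q$. Then $a'=a$, since $h_{a',q}Y\subset a'$. Thus $x_k$ occurs exactly once among the terms $h_{a',j}y_l$.

Given $N$, we can therefore choose $\eps>0$ so that, for $1\le k\le N$, the Lipschitz function $u_k(x)=\max\{0,1-d(x,x_k)/\eps\}$ vanishes at all the other terms with $l\le N$. Then
\[
G_k(\omega)\Bigl(v+\sum_{l=1}^Nt_lu_l\Bigr)=G_k(\omega)v+e^{-iq\omega}t_k,\qquad1\le k\le N,
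\]
for all $v\in C^\eta(X)$ and $t\in\R^N$. Taking $v=0$ shows that the $u_l$ are linearly independent modulo $B_\omega$, so each $B_\omega$ has infinite codimension. For general $v$, the observable $v+\sum_lt_lu_l$ can lie in $B$ only if $t$ lies on the smooth curve $\omega\mapsto\bigl(-\Re(e^{iq\omega}G_k(\omega)v)\bigr)_{k=1}^N$.
\end{pfof}

\subsection{Relation between $S^Y$ and $S$}
\label{sec-SYS}

The next lemma uses only~\eqref{eq-mu}, the invariance of the measures, and the boundedness of $v$.

\begin{lemma}\label{lem-SYS}
Suppose that $S_n^Y$ converges to a continuous function $S^Y:(0,2\pi)\to\R$, uniformly on compact subsets. Then $S(\omega)$ exists and equals $S^Y(\omega)/\bar r$ for every $\omega\in(0,2\pi)$.
\end{lemma}

\begin{proof}
For $k\in\Z$, let $w_k=v\cdot v\circ f^{|k|}$ and $\rho(k)=\int_Xw_k\,d\mu$. Expanding the square in the definition of $S_n^Y$, we obtain
\[
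\widehat{S_n^Y}(k)=\frac1{2\pi}\int_0^{2\pi}e^{-ik\omega}S_n^Y(\omega)\,d\omega
=\frac1n\int_Y\sum_{0\le j<r_n-|k|}w_k\circ f^j\,d\mu_Y.
\]
(For $k=0$ this is Tonelli's theorem. It shows that $S_n^Y$ is integrable, which justifies the interchange of integrals for all $k$.) If the sum ran over $0\le j<r_n$, the right-hand side would be exactly $\bar r\rho(k)$, by~\eqref{eq-mu} and the $F$-invariance of $\mu_Y$. At most $|k|$ terms are missing, so
\begin{align}\label{eq-coef}
\bigl|\widehat{S_n^Y}(k)-\bar r\rho(k)\bigr|\le|k|\,|v|_\infty^2/n.
\end{align}

The Fej\'er kernel
\[
K_N(t)=\sum_{|k|<N}\Bigl(1-\frac{|k|}N\Bigr)e^{ikt}=\frac{\sin^2(Nt/2)}{N\sin^2(t/2)}
\]
is nonnegative with mean one. For fixed $N$, expanding the square in $S_N$ and using~\eqref{eq-coef} gives
\[
\bar rS_N(\omega)=\sum_{|k|<N}\Bigl(1-\frac{|k|}N\Bigr)\bar r\rho(k)e^{ik\omega}
=\lim_{n\to\infty}\frac1{2\pi}\int_{-\pi}^\pi K_N(t)S_n^Y(\omega-t)\,dt.
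\]
Take $\delta>0$ with $[\omega-\delta,\omega+\delta]\subset(0,2\pi)$. On $|t|\le\delta$ we use uniform convergence. On $|t|>\delta$ we use that $S_n^Y$ is nonnegative with mean $\bar r\rho(0)$. The result is
\[
|\bar rS_N(\omega)-S^Y(\omega)|\le\sup_{|t|\le\delta}|S^Y(\omega-t)-S^Y(\omega)|+\frac{\bar r\rho(0)+S^Y(\omega)}{N\sin^2(\delta/2)}.
\]
Let $N\to\infty$ and then $\delta\to0$.
\end{proof}

\subsection{Completion of the proof}
\label{sec-end}

Define $Q:[0,2\pi]\to[0,\infty]$ by $Q(\omega)=\int_Y|M_\omega|^2\,d\mu_Y$.

Assume the hypothesis of Theorem~\ref{thm-main}(b). By~\eqref{eq-chi} and bounded convergence, $\omega\mapsto M_\omega$ is continuous from $(0,2\pi)$ to $L^2(Y)$. Hence $Q$ is finite and continuous on $(0,2\pi)$, and Lemmas~\ref{lem-induced}(b) and~\ref{lem-SYS} give
\[
S(\omega)=Q(\omega)/\bar r\quad\text{for every $\omega\in(0,2\pi)$.}
\]
By pointwise continuity of $M_\omega$ and Fatou's lemma, $Q$ is lower semicontinuous on $[0,2\pi]$, so it attains its minimum there. By Lemma~\ref{lem-induced}(c), this minimum is typically positive. This proves part~(b), including the lower bound.

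Finally, suppose that $r\in L^2(Y)$. By the bound $|V_\omega|\le|v|_\infty r$, estimate~\eqref{eq-dom} and dominated convergence, both $V_\omega$ and $M_\omega$ are continuous from $[0,2\pi]$ to $L^2(Y)$. So part~(b) applies, and $Q/\bar r$ is the continuous extension required in part~(a). \qed

\end{document}
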